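\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rk}{Remark}

\title{A short proof of uniqueness and nondegeneracy for sign-changing radial solutions of the scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial solutions with exactly $k$ nodes of
\[
\Delta u-u+|u|^{p-1}u=0\quad\text{in }\mathbb{R}^N,\qquad u\in H^1(\mathbb{R}^N),\quad N\ge3 .
\]
Ao, Wei and Yao showed that such a solution is unique up to sign and non-degenerate when $p$ is slightly less than $\frac{N+2}{N-2}$, and Tang extended the uniqueness to all subcritical $p$. We give a short elementary proof of these results. Its main ingredient is an explicit barrier for a Riccati equation attached to the linearized problem.
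\end{abstract}

\section{Introduction and main results}

This paper gives a short proof of uniqueness and nondegeneracy for the radial solutions with a prescribed number of nodes of
\begin{equation}\label{pde}
\Delta u-u+|u|^{p-1}u=0\quad\text{in }\mathbb{R}^N,\qquad u\in H^1(\mathbb{R}^N),
\end{equation}
where $N\ge3$ and $1<p<p^*:=\frac{N+2}{N-2}$. With $f(u)=|u|^{p-1}u-u$, the radial solutions of \eqref{pde} are the solutions $u\in C^2[0,\infty)$ of
\begin{equation}\label{bvp}
u''+\frac{N-1}{r}u'+f(u)=0,\qquad u'(0)=0,\qquad \lim_{r\to\infty}u(r)=0,
\end{equation}
and for these $u$ and $u'$ decay exponentially. We call a solution of \eqref{bvp} with $u(0)>0$ a \emph{bound state}. Bound states are profiles of standing waves of the nonlinear Schr\"odinger and Klein--Gordon equations. See Berestycki and Lions \cite{BL} for this background and for the regularity and decay just recalled.

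The positive bound state is unique, by work of Coffman \cite{C}, McLeod and Serrin \cite{MS} and Kwong \cite{K}. In the shooting method of \cite{C,K,M} one considers the solution $u(r,\alpha)$ of
\begin{equation}\label{ivp}
u''+\frac{N-1}{r}u'+f(u)=0,\qquad u(0)=\alpha>0,\qquad u'(0)=0,
\end{equation}
and the difficulty is to determine the sign of $\psi=\partial_\alpha u$ at the zeros of $u$ and at infinity.

Existence of sign-changing solutions is classical. For every $N\ge3$, $p\in(1,p^*)$ and $k\ge0$ there is a bound state with exactly $k$ zeros (Jones and K\"upper \cite{JK}; McLeod, Troy and Weissler \cite{MTW}). Ao, Wei and Yao \cite{AWY} proved its uniqueness and nondegeneracy for $p$ near $p^*$, by a blow-up analysis, a Lyapunov--Schmidt reduction and a degree count. Tang \cite{T} then proved uniqueness for all $p\in(1,p^*)$ by shooting. The core of his proof is an induction over the intervals between critical points of $u$. It locates the zeros of $\psi$, compares descending and ascending arcs of $|u|$ at equal heights, and in some cases needs a further integral estimate. Later extensions \cite{B,CW,ZZ} keep this scheme.

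We also shoot, but we replace that induction by a pointwise inequality. The quotient
\[
\sigma(r)=\int_0^r s^{N-1}u\psi\,ds\Big/\int_0^r s^{N-1}|u|^{p-1}u\psi\,ds
\]
solves a Riccati equation. In the range $\sigma\le1$ this equation has an explicit upper barrier, which is verified by completing a square. At $\sigma=1$ the barrier matches one of Tang's ``bridge functions'' exactly, and beyond $\sigma=1$ the bridge functions are monotone. This gives an invariant region, whose description does not involve the number of nodes.

The first result contains Theorem 1.1 of \cite{AWY}, with no restriction on $p^*-p$.

\begin{thm}\label{thm1}
Let $N\ge3$ and $1<p<p^*$. For every integer $k\ge0$, problem \eqref{pde} has exactly one radial solution with $u(0)>0$ and exactly $k$ zeros in $(0,\infty)$.
\end{thm}

\begin{rk}
In this generality the theorem is due to Tang \cite{T}. The functions $P$, $D$, $Z_\lambda$ below, the Wronskians \eqref{wr} and Lemma \ref{lemP} come from his paper, and the final shooting argument is the classical one of \cite{C,K,M}. The steps which to our knowledge are new are Lemma \ref{lemG}, Proposition \ref{key} and the proof of Lemma \ref{lemY}.
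\end{rk}

The second result, Theorem 1.2 of \cite{AWY}, describes the kernel of the linearized operator. We obtain it from a direct bound on $r^2|u|^{p-1}$, with no asymptotic description of $u$.

\begin{thm}\label{thm2}
For $N\ge3$ and $k\ge0$ there is $\epsilon_0>0$ with the following property. If $p^*-\epsilon_0<p<p^*$ and $u$ is the solution in Theorem \ref{thm1}, then every bounded solution of
\begin{equation}\label{linpde}
\Delta\phi-\phi+p|u|^{p-1}\phi=0\quad\text{in }\mathbb{R}^N
\end{equation}
is a linear combination of $\partial u/\partial x_1,\dots,\partial u/\partial x_N$.
\end{thm}

Apart from textbook facts, we use without proof only the existence, regularity and decay statements quoted above. Section 2 introduces the auxiliary functions and the barrier. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. A few routine differentiations are written out in the Appendix.

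Throughout the paper,
\[
m=\frac{p+1}2,\qquad \delta=\frac{p-1}2=m-1,\qquad c=1-\frac{N\delta}{2m}.
\]
The condition $1<p<p^*$ says that $0<c<1$.

\section{The behavior of the solutions and a barrier}

Since $f$ is $C^1$, the solution $u(r,\alpha)$ of \eqref{ivp} and its derivative $u'$ are $C^1$ in $(r,\alpha)$. The solution is global, its zeros are simple, and $\psi=\partial_\alpha u$ satisfies
\begin{equation}\label{lin}
\psi''+\frac{N-1}{r}\psi'+f'(u)\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0 .
\end{equation}
We work on an interval $J$ of one of two kinds:
\begin{center}
$J=(0,R]$, where $u(R)=0$;\qquad or\qquad $J=(0,\infty)$, where $u$ is a bound state.
\end{center}
Write
\[
y=|u|^{p-1},\qquad w=u+\delta ru',\qquad F=\int_0^uf(s)\,ds=\frac{u^2}2\Big(\frac ym-1\Big),
\]
and define the energy and two Pohozaev functions by
\begin{equation}\label{PD}
\begin{gathered}
E=u'^2+2F,\qquad P=r^NE+(N-2)r^{N-1}uu',\\
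D=P+\frac\delta m r^Nyu^2=r^N\big(u'^2+uf(u)\big)+(N-2)r^{N-1}uu'.
\end{gathered}
\end{equation}
Differentiation gives (see the Appendix)
\begin{equation}\label{dPD}
P'=2r^{N-1}u^2(cy-1),\qquad D'=2r^{N-1}u(yw-u).
\end{equation}

\begin{lem}\label{lemP}
We have $\alpha^{p-1}>m$, and $E$, $P$, $D$ are positive on $J$. In particular $u'\ne0$ at every point of $J$ where $F\le0$.
\end{lem}

\begin{proof}
Since $E'=-2(N-1)u'^2/r$ and $u$ is not constant on any interval, $E$ is strictly decreasing. As $E(R)>0$ or $E(\infty)=0$, we get $E>0$ on $J\cup\{0\}$. At $r=0$ this means $\alpha^{p-1}>m$.

It follows that $P>0$ wherever $uu'\ge0$. Let $(r_1,r_2)$ be a component of $\{r\in J:uu'<0\}$. Then $P\ge0$ at both ends, because $P$ vanishes at $0$ and, for a bound state, at $\infty$. On $(r_1,r_2)$ the function $y$ is strictly decreasing. So $P'$ has at most one zero there, and at such a zero it passes from positive to negative. Hence $P>0$ on $(r_1,r_2)$. Finally, $D\ge P$.
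\end{proof}

We next encode $(\psi,\psi')$ in the two integrals
\[
A=\int_0^rs^{N-1}u\psi\,ds,\qquad B=\int_0^rs^{N-1}yu\psi\,ds .
\]
The Wronskians of $\psi$ with $u$ and with $-ru'$ are (see the Appendix)
\begin{equation}\label{wr}
\begin{aligned}
2\delta B&=r^{N-1}(u'\psi-u\psi'),\\
2(B-A)&=r^N\big(u'\psi'+f(u)\psi\big)+(N-2)r^{N-1}u'\psi .
\end{aligned}
\end{equation}
Adding $ru'$ times the first line to $u$ times the second, we find
\begin{equation}\label{psi}
D\psi=2(wB-uA).
\end{equation}

Where $B>0$, put
\[
\sigma=\frac AB,\qquad G=\delta r^Nu^2+cP-\sigma D .
\]
The next lemma says that $(\delta r^Nu^2+cP)/D$ is an upper barrier for $\sigma$ as long as $\sigma\le1$. It is the main estimate of the paper.

\begin{lem}\label{lemG}
At the points of $J$ where $B>0$,
\begin{equation}\label{dG}
G'=2r^{N-1}u^2\,b,\qquad b:=\delta(1-c)+(\sigma-c)\big(2-y(\sigma+c)\big).
\end{equation}
If in addition $G=0$ and $\sigma\le1$ at such a point, then $b>0$ there.
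\end{lem}

\begin{proof}
We have $\sigma'=r^{N-1}u\psi(1-y\sigma)/B$, so \eqref{psi} gives the Riccati equation
\[
D\sigma'=2r^{N-1}u(w-\sigma u)(1-y\sigma).
\]
Together with \eqref{dPD}, this yields
\begin{align*}
(\sigma D)'&=2r^{N-1}u\big[w-(2\sigma-y\sigma^2)u\big],\\
(\delta r^Nu^2+cP)'&=2r^{N-1}u\big[w+\big(\tfrac{N\delta}2-1-c+c^2y\big)u\big].
\end{align*}
Subtracting, and using $\frac{N\delta}2=(1+\delta)(1-c)$, we obtain \eqref{dG}.

Now let $G=0$ and $\sigma\le1$, and put $x=\sigma-c$. Then $\sigma D=\delta r^Nu^2+cP>0$, so $\sigma>0$. By \eqref{PD}, the equation $G=0$ reads
\[
xP=\frac\delta m r^Nu^2(m-y\sigma).
\]
Since $P>0$, we get $x(m-y\sigma)\ge0$, that is, $xy\le mx/\sigma$. Multiplying by $\sigma+c=2\sigma-x>0$ gives
\[
xy(\sigma+c)\le 2mx-\frac{mx^2}\sigma\le2mx-mx^2 .
\]
Therefore
\[
b\ge\delta(1-c)-2\delta x+mx^2=m\Big(x-\frac\delta m\Big)^2+\frac{(N-2)\delta^2}{2m}>0.\qedhere
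\]
\end{proof}

When $A\ge B$ we use instead the bridge functions of \cite{T}. Where $u'\neq0$, and for $\lambda\in\{c,1\}$, let
\[
\theta=\frac{r^{N-1}\psi}{u'},\qquad g_\lambda=\frac{u^2}2\Big(1-\frac{\lambda y}m\Big),\qquad Z_\lambda=\lambda B-A+g_\lambda\theta .
\]
Note that $g_c\ge g_1=-F$. These functions satisfy (see the Appendix)
\begin{equation}\label{dZ}
Z_\lambda'=g_\lambda\theta',\qquad ru'^2\theta'=2Z_1+\big(E+(N-1)u'^2\big)\theta .
\end{equation}

\section{The uniqueness result}

All the information we need about $\psi$ is contained in the following invariant region.

\begin{pop}\label{key}
At every point of $J$ at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $A\le B$, and $B$, $G$ are positive;
\item[\rm(ii)] $A\ge B$, and $-F$, $\theta$, $Z_1$, $Z_c$ are positive.
\end{itemize}
\end{pop}

\begin{proof}
{\bf Step 1.} \emph{Alternative {\rm(i)} holds for small $r>0$.} For such $r$ we have $B>0$. As $r\to0$, $G\to0$ and $\sigma\to1/y_0<1$, where $y_0=\alpha^{p-1}$. Thus
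\[
b\to\delta(1-c)+(1-cy_0)^2/y_0>0,
\]
and $G>0$ for small $r$ by \eqref{dG}.

\medskip
{\bf Step 2.} \emph{Where $A=B$, {\rm(i)} and {\rm(ii)} are equivalent.} If $A=B>0$, then
\[
G=\delta r^Nu^2+cP-D=-2\delta r^NF-(1-c)P .
\]
So either alternative implies $F<0$, and hence $u'\ne0$. By \eqref{psi} and \eqref{PD}, we then have
\[
\theta=\frac{2\delta r^NB}{D},\qquad Z_1=-F\theta,\qquad Z_c=\frac BD\big(\delta r^Nu^2+cP-D\big),
\]
and the equivalence follows.

\medskip
{\bf Step 3.} By Step 2, the set where (i) or (ii) holds is open in $J$. If it is not all of $J$, then by Step 1 there is a first point $r_0\in J$ where both fail. The zeros of $(B-A)'=r^{N-1}f(u)\psi$ are isolated, because the zeros of $\psi$ are simple and because $f(u)=0$ implies $F\le0$ and so $u'\ne0$. Hence $B-A$ has a strict sign on some interval $[r_1,r_0)\subset J$.

Suppose that $A<B$ there, so that (i) holds on $[r_1,r_0)$. By \eqref{psi},
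\[
B'=\frac{2r^{N-1}y}{D}\big[u^2(B-A)+\delta ruu'B\big]\ge-CB\quad\text{on }[r_1,r_0)
\]
for some constant $C$. Thus $B(r_0)>0$, and so $\sigma(r_0)\le1$ and $G(r_0)\ge0$. If $G(r_0)=0$, Lemma \ref{lemG} gives $b>0$, hence $G'\ge0$, near $r_0$. This is impossible since $G>0$ on $[r_1,r_0)$. So (i) holds at $r_0$.

Suppose that $A>B$ there, so that (ii) holds on $[r_1,r_0)$. Then $F\le0$ and $u'\ne0$ on $[r_1,r_0]$. By \eqref{dZ}, the functions $\theta$, $Z_1$, $Z_c$ increase on this interval, so they are positive at $r_0$. Also $-F\theta=Z_1+A-B>0$ at $r_0$. So (ii) holds at $r_0$.

Both cases contradict the choice of $r_0$.
\end{proof}

We can now read off the sign of $\psi$ at the zeros of $u$ and at infinity.

\begin{lem}\label{sign}
{\rm(1)} At every zero of a solution $u$ of \eqref{ivp} we have $u'\psi>0$.

{\rm(2)} If $u$ is a bound state, then $u\psi<0$ for large $r$, and $\psi$ is unbounded.
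\end{lem}

\begin{proof}
(1) At a zero of $u$ we have $F=0$, so (i) holds. Then $r^{N-1}u'\psi=2\delta B>0$ by \eqref{wr}.

(2) Take $r$ so large that $py<1$ from there on. Then $F\le0$, so $u'\neq0$ and $u$ tends to zero strictly monotonically. Replacing $(u,\psi)$ by $(-u,-\psi)$ changes none of the quantities in Proposition \ref{key}, so we may assume $u>0>u'$. Since
\[
(r^{N-1}\psi\psi')'=r^{N-1}\big(\psi'^2+(1-py)\psi^2\big)>0,
\]
$\psi$ has at most one zero in this range.

Suppose that $\psi>0$ for large $r$. Then $\theta<0$, so (i) holds, and $B$ is positive and increasing. By \eqref{wr}, $(\psi/u)'=-2\delta B/(r^{N-1}u^2)\to-\infty$, which contradicts $\psi/u>0$. Hence $\psi<0$ for large $r$.

Suppose that $\psi$ is bounded. Then $\psi'=O(r)$ by \eqref{lin}, and $B-A\to0$ by \eqref{wr}. For large $r$ we have $(B-A)'=r^{N-1}f(u)\psi>0$, so $B-A<0$ and (ii) holds. By \eqref{dZ}, $Z_1$ is then positive and increasing. But $E>0$ gives
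\[
Z_1<-F\theta<\tfrac12u'^2\theta=\tfrac12r^{N-1}u'\psi\to0,
\]
a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Existence was recalled in Section 1. Let $U$ be the set of $\alpha>0$ for which $u(\cdot,\alpha)$ has at least $k+1$ zeros, and let $z(\alpha)$ be the $(k+1)$-th zero. Since zeros are simple, $U$ is open and $z$ is $C^1$. By Lemma \ref{sign}(1), $z'=-\psi(z)/u'(z)<0$. If a component of $U$ had a finite right endpoint $\bar\alpha$, the first $k+1$ zeros would stay bounded as $\alpha\uparrow\bar\alpha$. They cannot merge or tend to $0$, because the zeros of $u(\cdot,\bar\alpha)$ are simple and $\bar\alpha>0$. This would give $\bar\alpha\in U$, which is absurd. So $U$ is empty or a half-line $(\inf U,\infty)$.

Let $u=u(\cdot,\alpha)$ be a bound state with exactly $k$ zeros, so that $\alpha\notin U$. We claim that every $\tilde\alpha>\alpha$ close to $\alpha$ lies in $U$. This forces $\alpha=\inf U$ and proves the theorem.

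Put $\tilde u=u(\cdot,\tilde\alpha)$ and $d=u-\tilde u$. After multiplying $u$, $\tilde u$ and $\psi$ by $(-1)^k$, we have $u>0$ for large $r$. By Lemma \ref{sign}(2) there is $\rho$ such that
\[
\psi(\rho)<0,\qquad\psi'(\rho)<0,\qquad 0<u<p^{-1/(p-1)}\ \text{ on }[\rho,\infty).
\]
For $\tilde\alpha>\alpha$ close to $\alpha$, the function $\tilde u$ has $k$ zeros in $(0,\rho)$, and $\tilde u(\rho)$, $d(\rho)$, $d'(\rho)$ are positive. Suppose that $\tilde u>0$ on $[\rho,\infty)$. Since $f$ decreases on $[0,p^{-1/(p-1)}]$, we have
\[
(r^{N-1}d')'=r^{N-1}\big(f(\tilde u)-f(u)\big)>0
\]
as long as $d>0$. Hence $d$ increases on $[\rho,\infty)$, and $u>d\ge d(\rho)>0$ there. This contradicts $u\to0$. So $\tilde u$ has a further zero, and $\tilde\alpha\in U$.
\qed

\section{The non-degeneracy result}

As in \cite{AWY}, we use the Emden--Fowler variable $t=\log r$ and spherical harmonics. The closeness of $p$ to $p^*$ enters only through the following bound.

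\begin{lem}\label{lemY}
Fix $k$. Let $u$ be the bound state with $k$ zeros and let $Y=\max_{r>0}r^2|u|^{p-1}$. Then
\[
\limsup_{p\uparrow p^*}Y\le\frac{N(N-2)}4 .
\]
\end{lem}

We first deduce the theorem and then prove the lemma.

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Since $p^*N(N-2)=N(N+2)<(N+2)^2$, we can choose $\epsilon_0$ so that $pY<(N+2)^2/4$. Let $\phi$ be a bounded solution of \eqref{linpde}; it is $C^2$ by elliptic regularity. For a spherical harmonic $S$ of degree $\ell$, the function $\varphi(r)=\int_{S^{N-1}}\phi(r\omega)S(\omega)\,d\omega$ is bounded and solves
\begin{equation}\label{mode}
\varphi''+\frac{N-1}r\varphi'+\Big(f'(u)-\frac{\ell(\ell+N-2)}{r^2}\Big)\varphi=0 .
\end{equation}

If $\ell=0$, then $\varphi=\varphi(0)\psi$. Since $\psi$ is unbounded by Lemma \ref{sign}, $\varphi=0$.

If $\ell=1$, then $u'$ also solves \eqref{mode}. The Wronskian $r^{N-1}(\varphi'u'-\varphi u'')$ is constant and vanishes at $0$, so $\varphi$ is a multiple of $u'$.

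If $\ell\ge2$, then $\chi(t)=r^{(N-2)/2}\varphi(r)$ satisfies
\[
\chi''=q\chi,\qquad q=\Big(\ell+\frac{N-2}2\Big)^2+r^2-pr^2|u|^{p-1}>e^{2t},
\]
and $\chi(-\infty)=0$. If $\chi\not\equiv0$, then after a change of sign $\chi$ and $\chi'$ are both positive at some point, and they stay positive afterwards. Since $q\ge N^2$ for large $t$, $\chi$ grows at least like $e^{Nt}$. This contradicts $\chi=O(e^{(N-2)t/2})$, so $\varphi=0$.

By completeness of the spherical harmonics, $\phi$ is a linear combination of the functions $u'(r)x_i/r=\partial u/\partial x_i$.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lemY}.}
The function $v(t)=r^{1/\delta}u(r)$ satisfies
\begin{equation}\label{ef}
v''-\beta v'-(\gamma+e^{2t})v+|v|^{p-1}v=0,
\end{equation}
where $\beta=\frac2\delta-(N-2)>0$ and $\gamma=\frac1\delta\big(N-2-\frac1\delta\big)$. The functions $v$, $v'$ and $e^tv$ decay exponentially at $\pm\infty$. Put
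\[
V=\max|v|,\qquad K=\frac{\max|v'|}V,\qquad T=\int_{\mathbb R}v'^2\,dt,\qquad n=2(k+1),
\]
so that $Y=V^{p-1}$. Since $(ru'/u)'=-D/(r^{N-1}u^2)<0$, the quotient $v'/v=1/\delta+ru'/u$ decreases on each of the $k+1$ nodal intervals. So on each of them $|v|$ first increases and then decreases. Hence $\int_{\mathbb R}|v'|\,dt\le nV$ and $T\le nKV^2$.

The function $H=v'^2-(\gamma+e^{2t})v^2+|v|^{p+1}/m$ vanishes at $\pm\infty$ and satisfies $H'=2\beta v'^2-2e^{2t}v^2$. Therefore $H\le2\beta T$ and $\int_{\mathbb R}e^{2t}v^2\,dt=\beta T$. With the Cauchy--Schwarz inequality we get
\begin{equation}\label{Hb}
H\le2n\beta KV^2,\qquad e^tv(t)^2\le2\int_t^\infty e^s|vv'|\,ds\le2\sqrt\beta\,T\le2n\sqrt\beta\,KV^2 .
\end{equation}

At a maximum point of $|v'|$ we have $v''=0$, and \eqref{ef} gives
\[
v'^2=H+\Big(1-\frac1m\Big)|v|^{p+1}-\beta vv' .
\]
Thus $K^2\le Y+(2n+1)\beta K$, and so $K^2\le2Y+(2n+1)^2\beta^2$. At a maximum point of $|v|$ we have $v'=0$, and \eqref{Hb} gives, for $\beta\le1$,
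\[
\frac Ym=\gamma+e^{2t}+\frac H{V^2}\le\gamma+4n^2\beta K^2+2n\beta K\le\gamma+C_k\beta(1+Y),
\]
where $C_k$ depends only on $k$. As $p\uparrow p^*$ we have $\beta\to0$, $m\to\frac N{N-2}$ and $\gamma\to\frac{(N-2)^2}4$. The lemma follows.
\qed

\section{Appendix}

We verify the identities used above. From \eqref{ivp},
\[
(r^{N-1}uu')'=r^{N-1}\big(u'^2-uf(u)\big),\qquad (ru')'=-(N-2)u'-rf(u).
\]
The second formula gives $(ru'/u)'=-D/(r^{N-1}u^2)$.

\medskip
\noindent\emph{Proof of \eqref{dPD}.} Using $E'=-2(N-1)u'^2/r$ and $\frac Nm-(N-2)=2c$, we get
\[
P'=r^{N-1}\big(2NF-(N-2)uf(u)\big)=2r^{N-1}u^2(cy-1).
\]
The formula for $D'$ follows on adding
\[
\frac\delta m\big(r^N|u|^{p+1}\big)'=2(1-c)r^{N-1}yu^2+2\delta r^Nyuu' .
\]

\noindent\emph{Proof of \eqref{wr}.} Let $Lh=h''+\frac{N-1}rh'+f'(u)h$. Since $L\psi=0$,
\[
\big(r^{N-1}(h'\psi-h\psi')\big)'=r^{N-1}\psi\,Lh .
\]
Integrate from $0$, first with $h=u$, for which $Lh=2\delta yu$, and then with $h=-ru'$, for which $Lh=2f(u)=2(y-1)u$.

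\medskip
\noindent\emph{Proof of \eqref{dZ}.} We have $g_\lambda'=(1-\lambda y)uu'$, so $(\lambda B-A)'=-g_\lambda'\theta$ and $Z_\lambda'=g_\lambda\theta'$. By \eqref{ivp} and \eqref{wr},
\[
ru'^2\theta'=r^N\big(u'\psi'+f(u)\psi\big)+2(N-1)r^{N-1}u'\psi=2(B-A)+Nu'^2\theta .
\]
It remains to substitute $B-A=Z_1+F\theta$.

\begin{thebibliography}{99}

\bibitem{AWY} W. Ao, J. Wei and W. Yao, {\em Uniqueness and nondegeneracy of sign-changing radial solutions to an almost critical elliptic problem}, arXiv:1510.04678.

\bibitem{B} V. Badalucco, {\em Existence and uniqueness of radial bound states with prescribed number of nodes for nonlinear dispersive equations on spherically symmetric manifolds}, arXiv:2610.13813.

\bibitem{BL} H. Berestycki and P.-L. Lions, {\em Nonlinear scalar field equations, I and II}, Arch. Rational Mech. Anal. 82 (1983), 313--345 and 347--375.

\bibitem{CW} Z. Cheng and S. Wang, {\em Uniqueness and radial nondegeneracy of nodal states for a mixed-power scalar field equation}, arXiv:2610.38347.

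\bibitem{C} C. V. Coffman, {\em Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. 46 (1972), 81--95.

\bibitem{JK} C. Jones and T. K\"upper, {\em On the infinitely many solutions of a semilinear elliptic equation}, SIAM J. Math. Anal. 17 (1986), 803--835.

\bibitem{K} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb{R}^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{M} K. McLeod, {\em Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\mathbb{R}^n$, II}, Trans. Amer. Math. Soc. 339 (1993), 495--505.

\bibitem{MS} K. McLeod and J. Serrin, {\em Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\mathbb{R}^n$}, Arch. Rational Mech. Anal. 99 (1987), 115--145.

\bibitem{MTW} K. McLeod, W. C. Troy and F. B. Weissler, {\em Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros}, J. Differential Equations 83 (1990), 368--378.

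\bibitem{T} M. Tang, {\em Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb{R}^n$, $n\ge3$}, arXiv:2409.06915.

\bibitem{ZZ} C. Zhang and X. Zhang, {\em Uniqueness of bound states for sublinear elliptic equations}, arXiv:2606.17840.

\end{thebibliography}
\end{document}
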